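\documentclass{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\conv}{\mathord{\downarrow}}
\newcommand{\dive}{\mathord{\uparrow}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Double Jumps of Degrees Uniformly High for Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calvert, Franklin, and Turetsky showed that Kleene's $\sO$ is $\Sigma^0_2$ in every degree that is uniformly high for isomorphism, and that some such degree enumerates neither $\sO$ nor its complement. We show that their upper bound is optimal: some degree uniformly high for isomorphism has $\sO$ as its double jump. In fact, the double jumps of these degrees are exactly the degrees computing $\sO$, and the sets that are $\Sigma^0_2$ in all of them are exactly the $\Pi^1_1$ sets.

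We also answer, in the negative, their question and their conjecture about degrees that are loquaciously high for a class of structures.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a guide can lead you to any place that can be reached. You might expect the guide to have a fair idea of which places cannot. A degree that is uniformly high for paths is such a guide: given an ill-founded computable tree, it produces a path. We ask how much it must know about which trees are well founded, that is, how close it must be to Kleene's $\sO$.

Calvert, Franklin, and Turetsky \cite{CFT23} showed that $\sO$ is at most three jumps above any degree that is high for paths, and that three may be needed. In the uniform case they showed that two jumps suffice, but their best example needed only one \cite[Propositions 2.8 and 2.13, Corollary 2.14]{CFT23}. In \cite{CFT25}, they count the strength of the uniformly high degrees among the main open problems of the subject. They also construct a degree uniformly high for paths that enumerates neither $\sO$ nor its complement, and so is neither loquaciously nor reticently high \cite[Theorem 5.2]{CFT25}. This leaves open whether the jump of a uniformly high degree must compute $\sO$. Later work \cite{FRT} treats highness for structures of a given Scott rank, and we know of no further progress on this gap.

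We close the gap by constructing a degree $\bd$ that is uniformly high for paths with $\bd''\equiv_T\sO$. More generally, we can make the double jump any degree computing $\sO$, while preventing prescribed non-$\Pi^1_1$ sets from being $\Sigma^0_2(\bd)$. We then settle Conjecture 3.15 and Question 3.16 of \cite{CFT25}.

\subsection{Background and definitions}

We refer to \cite{Sacks} for hyperarithmetic theory, and we write $\sO^Z$ for the complete $\Pi^1_1(Z)$ set. Fix a uniformly computable list $(T_e)$ of nonempty subtrees of $\omega^{<\omega}$ that effectively presents the $\Pi^0_1$ classes in Baire space, and an effective list $(\sM_e)$ of the partial computable atomic diagrams with universe $\omega$. The following notions are from \cite{CFT23,CFT25}.

\begin{dfn}
A degree $\bd$ is \emph{high for paths} if it computes a path through each ill-founded $T_e$. It is \emph{uniformly} high for paths if there is a partial $\bd$-computable function $F$ such that $F(e,\cdot)$ is a path through $T_e$ whenever $T_e$ is ill founded. It is \emph{loquaciously} high for paths if $F$ can be taken total, and \emph{reticently} high for paths if $F(e,\cdot)$ can be taken nowhere defined for each well-founded $T_e$.

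The corresponding notions of highness \emph{for isomorphism} ask instead for isomorphisms between isomorphic computable structures. Highness for isomorphism \emph{for a class $K$} asks this only of members of $K$. In the loquacious version for $K$, the isomorphisms returned for $(\sM_i,\sM_j)$ and $(\sM_j,\sM_i)$ must be mutually inverse.
\end{dfn}

We apply these terms to sets as well as to their degrees.

\begin{prop}[{\cite[Observation 2.3, Propositions 2.6--2.8]{CFT23}}]\label{known}\leavevmode
\begin{enumerate}
\item A degree is (uniformly) high for isomorphism if and only if it is (uniformly) high for paths.
\item A degree high for paths computes a member of every nonempty $\Sigma^1_1$ class. In particular, it computes every hyperarithmetic set.
\item If $\bd$ is uniformly high for paths, then every $\Pi^1_1$ set is $\Sigma^0_2(\bd)$.
\end{enumerate}
\end{prop}

The \emph{index set} of a class $K$ is the set of $e$ such that $\sM_e$ is a structure in $K$. The \emph{isomorphism problem} $E(K)$ is the set of pairs $(i,j)$ from the index set with $\sM_i\cong\sM_j$. As in \cite{CFT25}, completeness refers to many-one reducibility.

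\subsection{Plan of the Paper}
Section \ref{SecJump} proves the main result, Theorem \ref{main}, and Section \ref{SecCons} draws out its consequences. In Section \ref{SecStruct}, we turn any computable sequence of trees into a class of structures in which finding isomorphisms amounts to finding paths through those trees. Section \ref{SecClass} uses this to settle the two problems on loquacious highness for a class.

\section{Degrees that keep a secret for two jumps}\label{SecJump}

\begin{thm}\label{main}
Let $C\ge_T\sO$, and let $(B_i:i\in\omega)$ be a uniformly $C$-computable sequence of sets, none of which is $\Pi^1_1$. There is a set $D$, uniformly high for paths, such that $D''\equiv_T C$ and no $B_i$ is $\Sigma^0_2(D)$.
\end{thm}

We first reduce the task of finding paths to that of taking single steps down one linear order. We then build such steps by a forcing that decides $\Sigma^0_2$ facts, in the manner of the second jump control of Cholak, Jockusch, and Slaman \cite{CJS}. As in the proof of \cite[Theorem 5.2]{CFT25}, we diagonalize by comparing a set with a forcing question of the wrong complexity to define it. The new ingredient is a $\Pi^1_1$ question that decides $\Sigma^0_2$ facts.

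\subsection{One linear order is enough}

\begin{dfn}
A \emph{ranking} along a linear order $L$ is a function $\rho$ that assigns to each pair $(e,\sigma)$ with $\sigma\in T_e$ an element of $L\cup\{\infty\}$, with $\infty$ placed above $L$, so that for all $b\in L$,
\[
\rho(e,\sigma)>b \iff \exists i\,[\sigma\cat i\in T_e \text{ and } \rho(e,\sigma\cat i)\ge b].
\]
\end{dfn}

The next lemma is Harrison's pseudo-hierarchy argument \cite{Harrison}.

\begin{lem}
There is a computable linear order $\sH$ that has a ranking and whose ill-founded part is not $\Pi^1_1$.
\end{lem}

\begin{proof}
Every well-order $L$ has a ranking: send $(e,\sigma)$ to the element of $L$ whose position is the tree rank of $\sigma$ in $T_e$, or to $\infty$ if there is no such element. Take a Harrison order. Its well-founded part has type $\omega_1^{ck}$, so it is not $\Sigma^1_1$, by $\Sigma^1_1$-bounding. The set of $b$ such that the initial segment below $b$ has a ranking is $\Sigma^1_1$ and contains the well-founded part. It therefore contains some $b$ in the ill-founded part. Let $\sH$ be the segment below this $b$.
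\end{proof}

Fix such an $\sH$, with universe $\omega$. Let $I$ be its well-founded part and $N$ its ill-founded part. Then $I$ is $\Pi^1_1$, and $N$ is nonempty and has no least element. Inequalities between elements of $\sH$ refer to the order of $\sH$ unless we say ``numerically.''

The following lemma is in the spirit of \cite[Theorem 4.48]{CFT23}, which splits highness for isomorphism into back-and-forth relations and descending sequences.

\begin{lem}\label{steps}
Suppose that $D$ computes a ranking $\rho$ along $\sH$ and a partial function $\pi$ such that, for every $b\in N$, $\pi(b)$ is an element of $N$ below $b$. Then $D$ is uniformly high for paths.
\end{lem}

\begin{proof}
If $\rho(e,\sigma)\in I$, then every child of $\sigma$ has a smaller value. So if $T_e$ is ill founded, then $\rho(e,\seq{})\in N\cup\{\infty\}$. Let $b_0=\rho(e,\seq{})$ if this is not $\infty$, and let $b_0$ be a fixed element of $N$ otherwise. Let $\sigma_0=\seq{}$.

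Given $b_k\in N$ with $\rho(e,\sigma_k)\ge b_k$, put $b_{k+1}=\pi(b_k)$. Since $\rho(e,\sigma_k)>b_{k+1}$, a search finds a child $\sigma_{k+1}$ of $\sigma_k$ with $\rho(e,\sigma_{k+1})\ge b_{k+1}$. This computes a path uniformly in $e$.
\end{proof}

\subsection{Tame oracles}

Fix $C$ and $(B_i)$ as in Theorem \ref{main}. Since $N\le_T\sO$, we may assume that $B_0=N$. Call $Z$ \emph{tame} if $\sO^Z\le_T C$ and no $B_i$ is $\Pi^1_1(Z)$. The empty set is tame. We need a form of the Gandy Basis Theorem (compare \cite[Lemmas 2.9 and 2.10]{CFT23}), which we prove by the usual Gandy--Harrington forcing.

\begin{lem}\label{basis}
If $Z$ is tame, then every nonempty $\Sigma^1_1(Z)$ class has a member $Y$ such that $Z\oplus Y$ is tame. An index for the reduction $\sO^{Z\oplus Y}\le_T C$ can be found effectively from indices for the class and for the reduction $\sO^Z\le_T C$.
\end{lem}

\begin{proof}
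We build $Y$ by initial segments while \emph{adopting} a sequence of $\Sigma^1_1(Z)$ classes, beginning with the given one. Each adopted class is the projection of a $\Pi^0_1(Z)$ class, and we also build a witness to membership in it by initial segments. At any step, let $\mathcal D$ be the class of those $Y$ that extend the current segment and have, for each class adopted so far, a witness extending the current segment of that witness. This class is $\Sigma^1_1(Z)$, and we keep it nonempty. We interleave three kinds of steps.
\begin{enumerate}
\item Lengthen each of the finitely many segments.
\item Given a $\Sigma^1_1(Z)$ class $\mathcal U$, adopt it if it meets $\mathcal D$.
\item Given $i$ and a $\Pi^1_1$ formula $\theta$, consider the $\Pi^1_1(Z)$ set
\[V=\{n:(\forall Y\in\mathcal D)\,\theta(n,Z,Y)\}.\]
Find an $n$ on which $V$ and $B_i$ disagree. If $n\notin V$, adopt the class $\{Y:\neg\theta(n,Z,Y)\}$.
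\end{enumerate}
All of this is effective in $C$. The resulting $Y$ lies in every $\mathcal D$, since the witnesses are drawn from closed sets. The steps of the second kind decide every $\Sigma^1_1(Z\oplus Y)$ statement, and those of the third kind ensure that $\theta(\cdot,Z,Y)$ does not define $B_i$.
\end{proof}

The rankings along $\sH$ form a nonempty arithmetical class. Fix a tame ranking $\rho$.

\subsection{The forcing}

A \emph{letter} is either a \emph{step} $(a,b)$ with $a<b$ in $\sH$, or a \emph{mark} $[a,i]$ with $a\in\sH$ and $i<2$. In both cases, $a$ is the \emph{level} of the letter. We will build an infinite sequence $G$ of letters and let $D=\rho\oplus G$. The steps will supply $\pi$, and the marks will code $C$.

A \emph{cut} is an initial segment $J$ of $\sH$ whose complement has no least element. For example, $I$ is a cut. A step $(a,b)$ \emph{crosses} $J$ if $a\in J$ and $b\notin J$; marks cross nothing. In particular, a letter whose level is outside $J$ does not cross $J$. For a set $R$ of letters, let
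\[
R^J=\{\ell\in R:\ell\text{ does not cross }J\},\qquad
R_a=\{\ell\in R:\ell\text{ has level}\ge a\}.
\]

\begin{dfn}
A \emph{menu} is a set $R$ of letters such that
\begin{enumerate}
\item if $(a,b)\in R$ and $a\le a'<b$, then $(a',b)\in R$, and
\item for every $b\in N$, there is an $a\in N$ with $(a,b)\in R$.
\end{enumerate}
\end{dfn}

The set of all letters is a menu. If $R$ is a menu, so is $R_a$ for $a\in I$, and so is the result of deleting a mark. So is $R^J$ for any cut $J$. Indeed, (1) is clearly preserved, and if $b\notin J$, then (1) lets us raise the $a$ given by (2) to an element below $b$ and outside $J$.

\begin{dfn}
A \emph{condition} is a triple $(\sigma,R,c)$, where $\sigma$ is a finite string of letters none of which crosses $I$, $R$ is a menu, and $c\in N$. Each condition is accompanied by a tame $Z$ that computes $\rho$ and $R$. We say that $(\sigma',R',c')$ \emph{extends} $(\sigma,R,c)$ if
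\[
\sigma'=\sigma\tau\text{ for some }\tau\in R^{<\omega},\qquad R_c\subseteq R'\subseteq R,\qquad c'\le c.
\]
\end{dfn}

Extension is transitive. A condition makes two promises: letters outside $R$ will never again be used, and the letters of $R_c$ will always remain available. In effectivity claims, a condition is given by $\sigma$, $c$, and indices for the reductions $\rho\oplus R\le_T Z$ and $\sO^Z\le_T C$.

The $\Sigma^0_2(D)$ sets are the sets
\[
X_e^D=\{n:\exists x\ \Phi_e^D(n,x)\dive\}.
\]
As usual, a computation from $\rho\oplus\sigma$ diverges if it queries a letter beyond the end of $\sigma$.

The set of letters that may legally be added to $\sigma$ is $R^I$, which is too complicated to use in a forcing question. We therefore quantify over all cuts that might be $I$.

\begin{dfn}
Let $p=(\sigma,R,c)$ be a condition and $a\in\sH$. We say that $p$ \emph{accepts $(e,n)$ at $a$} if for every cut $J$ with $c\notin J$, there are $x$ and $\tau\in(R^J)^{<\omega}$ such that
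\[
\Phi_e^{\rho\oplus\sigma\tau\upsilon}(n,x)\dive\quad\text{for all }\upsilon\in((R^J)_a)^{<\omega}.
\]
We say that $p$ \emph{accepts} $(e,n)$ if it does so at some $a\in I$.
\end{dfn}

If $Z$ accompanies $p$, then both relations are $\Pi^1_1(Z)$, uniformly. In particular, $C$ can decide them. Note also that acceptance at $a$ implies acceptance at every larger element.

\begin{lem}\label{decide}
Given a condition $p$ and a pair $(e,n)$, we can $C$-effectively find an extension $q$ of $p$ with the following properties.
\begin{enumerate}
\item If $p$ accepts $(e,n)$, then there is an $x$ such that $\Phi_e^{\rho\oplus\sigma'}(n,x)\dive$ for every extension $(\sigma',R',c')$ of $q$.
\item If $p$ does not accept $(e,n)$, then given any $x$ and any extension $r$ of $q$, we can $C$-effectively find an extension $(\sigma'',R'',c'')$ of $r$ with $\Phi_e^{\rho\oplus\sigma''}(n,x)\conv$.
\end{enumerate}
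\end{lem}

\begin{proof}
Let $p=(\sigma,R,c)$, accompanied by $Z$. Recall that $N$ is not $\Pi^1_1(Z)$.

Suppose that $p$ accepts $(e,n)$ at $a\in I$. Apply the definition with $J=I$ to obtain $x$ and $\tau\in(R^I)^{<\omega}$. Consider
\[
V=\{a'\in\sH:(\exists\upsilon\in(R_{a'})^{<\omega})\ \Phi_e^{\rho\oplus\sigma\tau\upsilon}(n,x)\conv\}.
\]
If $a'\in N$, then $R_{a'}\subseteq(R^I)_a$, so $a'\notin V$. Thus $V\subseteq I$. As $V$ is $\Sigma^0_1(Z)$ and $I$ is not, there is an $a'\in I\setminus V$.

So there is a triple $(x,\tau,a')$ with $\tau\in(R^I)^{<\omega}$ and $a'\in I$ such that $\Phi_e^{\rho\oplus\sigma\tau\upsilon}(n,x)\dive$ for all $\upsilon\in(R_{a'})^{<\omega}$. Since $C$ computes $I$ and $Z'$, it can find one. Then $q=(\sigma\tau,R_{a'},c)$ extends $p$ and satisfies (1).

Now suppose that $p$ does not accept $(e,n)$. The set of $a$ at which $p$ accepts $(e,n)$ is a $\Pi^1_1(Z)$ subset of $N$, so it is not all of $N$. As it is closed upward, $C$ can find an $a\in N$ outside it with $a\le c$. Hence there is a cut $J$ with $c\notin J$ such that
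\begin{equation}\label{dense}
\forall x\ \forall\tau\in(R^J)^{<\omega}\ \exists\upsilon\in((R^J)_a)^{<\omega}\quad
\Phi_e^{\rho\oplus\sigma\tau\upsilon}(n,x)\conv.
\end{equation}
The class of such cuts is arithmetical in $Z$. By Lemma \ref{basis}, we can choose one with $Z\oplus J$ tame. Let $q=(\sigma,R^J,a)$, accompanied by $Z\oplus J$. Since $c\notin J$, we have $R_c\subseteq R^J$, so $q$ extends $p$.

Let $r=(\sigma\tau,R',c')$ extend $q$, and fix $x$. Then $\tau\in(R^J)^{<\omega}$, so we can search for $\upsilon$ as in \eqref{dense}. The letters of $\upsilon$ belong to $R'$, because $(R^J)_a\subseteq R'$. They do not cross $I$, because their levels are in $N$. So $(\sigma\tau\upsilon,R',c')$ is the required extension of $r$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{main}]
We build a $C$-computable sequence of conditions, each extending the last. Begin with the empty string, the menu of all letters, and any $c\in N$, accompanied by $\rho$. At stage $s=\seq{u,e}$, we make the following extensions in order. In each, $(\sigma,R,c)$ is the current condition.
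\begin{enumerate}
\item Choose $a_s\in N$ with $a_s<c$ that is numerically larger than all earlier $a_t$. Delete the mark $[a_s,C(s)]$ from $R$.
\item If $s\in N$, append to $\sigma$ a step $(a,s)\in R$ with $a\in N$. Also append every mark $[a,i]\in R$ such that $a\in N$ and $a$ is numerically at most $s$.
\item Apply Lemma \ref{decide} to $(e,u)$.
\item The set of $n$ such that the current condition accepts $(e,n)$ is $\Pi^1_1$ in a tame oracle, so it is not $B_u$. Find an $n$ on which the two sets disagree, and apply Lemma \ref{decide} to $(e,n)$.
\item For each application of Lemma \ref{decide} so far in which the pair was not accepted, and each $x\le s$, make the extension provided by part (2) of that lemma.
\end{enumerate}
Let $G$ be the union of the strings, and let $D=\rho\oplus G$.

For $b\in\sH$, let $\pi(b)=a$ for the first step of the form $(a,b)$ in $G$. If $b\in N$, then such a step exists by (2), and $a\in N$ because no letter of $G$ crosses $I$. By Lemma \ref{steps}, $D$ is uniformly high for paths.

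Whenever we apply Lemma \ref{decide} to $(e,n)$, we end with $n\in X_e^D$ if the pair was accepted and, by (5), with $n\notin X_e^D$ if it was not. So (3) gives $D''\le_T C$, and (4) gives $X_e^D\ne B_u$ for all $e$ and $u$.

Finally, the extensions in Lemma \ref{decide} delete from the menu only steps and letters with level in $I$. By (1) and (2), the marks with level in $N$ that occur only finitely often in $G$ are therefore exactly the marks $[a_s,C(s)]$. By Proposition \ref{known}, $D''$ computes $N$, so it can list these marks in the numerical order of their levels. Thus $C\le_T D''$.
\end{proof}

\section{What every uniformly high degree knows}\label{SecCons}

By Proposition \ref{known}, ``paths'' may be replaced by ``isomorphism'' in ``uniformly high for paths'' throughout this section.

\begin{cor}\label{inversion}
A degree is the double jump of a degree uniformly high for paths if and only if it computes $\sO$. In particular, there is a degree $\bd$ uniformly high for paths with $\bd''\equiv_T\sO$.
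\end{cor}

\begin{proof}
One direction is Proposition \ref{known}(3). For the other, apply Theorem \ref{main} with every $B_i$ equal to $\omega\setminus\sO$.
\end{proof}

If $\bd''\equiv_T\sO$, then even $\bd'$ does not compute $\sO$. So $\bd$ enumerates neither $\sO$ nor its complement, and we recover \cite[Theorem 5.2]{CFT25}. Moreover, when $\bd$ is uniformly high for paths, $\bd'$ is loquaciously high for paths, as it can replace divergent values by $0$. So the same degree also gives \cite[Theorem 3.9]{CFT25}, the existence of a loquaciously high degree whose jump is $\sO$.

\begin{cor}
Let $B\subseteq\omega$.
\begin{enumerate}
\item $B$ is $\Sigma^0_2(\bd)$ for every $\bd$ uniformly high for paths if and only if $B$ is $\Pi^1_1$.
\item $B\le_T\bd'$ for every $\bd$ uniformly high for paths if and only if $B$ is hyperarithmetic.
\end{enumerate}
Indeed, there are two degrees uniformly high for paths such that the sets $\Sigma^0_2$ in both are exactly the $\Pi^1_1$ sets.
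\end{cor}

\begin{proof}
Let $\bd_0$ be the degree of $\sO$, and let $(B_i)$ list the $\Sigma^0_2(\bd_0)$ sets that are not $\Pi^1_1$. Theorem \ref{main}, with $C=\sO\oplus\bigoplus_iB_i$, gives a degree $\bd_1$ such that every set $\Sigma^0_2$ in both $\bd_0$ and $\bd_1$ is $\Pi^1_1$. Together with Proposition \ref{known}(3), this proves the last statement and (1). For (2), apply (1) to $B$ and to its complement.
\end{proof}

\section{Structures whose copies have nothing to hide}\label{SecStruct}

To study highness for a class closed under isomorphism, we must control all computable copies of its members. Turetsky \cite{Tur} codes the paths through a computable tree, modulo $\emptyset''$, into the automorphisms of a computably categorical structure. We need a version that is uniform over a sequence of trees, but we can settle for arithmetical isomorphisms between copies, which allows a short proof. The use of labels to track elements of opposing copies is taken from \cite{Tur}. The underlying group trees go back to Makkai and Morozov (see \cite{KM}).

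\begin{thm}\label{transfer}
Let $(S_n)$ be a uniformly computable sequence of nonempty trees. There are uniformly computable structures $\sA_n^0$ and $\sA_n^1$ with the following properties, where $K$ is the class of all their isomorphic copies.
\begin{enumerate}
\item If $n\ne m$, then $\sA_n^i\not\cong\sA_m^j$.
\item Any isomorphism $\sA_n^0\to\sA_n^1$ uniformly computes a path through $S_n$. Conversely, a path through $S_n$ together with $\emptyset''$ uniformly computes an isomorphism $\sA_n^0\to\sA_n^1$ that is its own inverse as a permutation of $\omega$.
\item The index set of $K$ is arithmetical. There is an arithmetical oracle that, given $e$ in this index set, computes $n$, $i$, and an isomorphism $\sA_n^i\to\sM_e$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $n$ and write $S=S_n$. We build a structure $\sA$ and then expand it in two ways. To ensure (1), the language has a unary predicate for each natural number; the $n$th holds everywhere in $\sA$, and the others hold nowhere.

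\emph{The structure.} Let $\Omega=\omega\cup\{\infty\}$. For $\gamma\in\Omega^{<\omega}$, let $V_\gamma$ be a copy of the group of finite subsets of $\Omega\times(S\cap\omega^{|\gamma|})$ under symmetric difference, written $+$. These copies are disjoint, and $0_\gamma$ is the zero of $V_\gamma$. For $v\in V_\gamma$, $o\in\Omega$, and $w\in V_{\gamma\cat o}$, put
\[
v_o=\{\sigma:(o,\sigma)\in v\},\qquad
\partial w=\sum_{(o',\sigma)\in w}\{\sigma\res|\gamma|\}.
\]
The structure $\sA$ contains the sets $V_\gamma$, each named by a unary predicate. It has the following binary relations.
\begin{itemize}
\item For each finite $g\subseteq\Omega\times\omega^{<\omega}$, $E_g(v,w)$ holds if $v$ and $w$ lie in the same $V_\gamma$ and $v+w=g$.
\item $P(v,w)$ holds if, for some $\gamma$ and $o$, we have $v\in V_\gamma$, $w\in V_{\gamma\cat o}$, and $v_o=\partial w$.
\end{itemize}
We also give \emph{labels} to elements. To give $v$ the label $\ell\in\omega$, we add a new element $z$ and declare $L_\ell(z,v)$, where $L_\ell$ is a further binary relation. Each $\gamma$ has a counter $m_\gamma$, initially $0$. At all times, $0_\gamma$ has exactly the labels below $m_\gamma+2$, and the other elements of $V_\gamma$ have exactly the labels below $m_\gamma$.

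\emph{The construction.} For each $e$, a strategy works in rounds $1,2,\dots$, and $r_e$ denotes the number of rounds it has completed. Let $F_{e,r}$ consist of the first $r$ strings $\gamma$ with $|\gamma|>e$ and $\gamma(e)=\infty$, in a fixed effective listing of these strings. The strategy completes round $r$ when it sees elements $x_\gamma\in\sM_e$ for $\gamma\in F_{e,r}$, including those it chose in earlier rounds, such that in $\sM_e$
\begin{itemize}
\item $x_\gamma$ lies in $V_\gamma$ and has the label $m_\gamma+1$, for the current value of $m_\gamma$, and
\item $P(x_\gamma,x_{\gamma\cat o})$ holds whenever $\gamma$ and $\gamma\cat o$ are both in $F_{e,r}$.
\end{itemize}
It then \emph{releases} every member of $F_{e,r}$.

At stage $s$, each strategy $e<s$ tries to complete a round using $s$ steps of the diagram of $\sM_e$. Then we consider the first $s$ strings $\gamma\in\Omega^{<\omega}$. We increase $m_\gamma$ by one if for every $e<|\gamma|$, either $\gamma(e)=r_e$, or $\gamma(e)=\infty$ and strategy $e$ has released $\gamma$ since $m_\gamma$ last increased (or at any time, if it never has). This defines a computable structure, whose universe we identify with $\omega$.

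Let $t(e)\in\Omega$ be the limit of $r_e$, so that $t\le_T\emptyset''$. Then $m_\gamma$ tends to infinity if and only if $\gamma\subset t$. Call $\gamma$ \emph{live} in this case and \emph{dead} otherwise. If $\gamma$ is live, then every element of $V_\gamma$ has every label. If $\gamma$ is dead, then for the final value of $m_\gamma$, the only element of $V_\gamma$ with either of the labels $m_\gamma$ and $m_\gamma+1$ is $0_\gamma$.

Let $\sA_n^i$ be $\sA$ expanded by a unary predicate for $\{v\in V_{\seq{}}:|v|\equiv i\pmod 2\}$.

\emph{Automorphisms.} Because of the relations $E_g$, an automorphism of $\sA$ acts on each $V_\gamma$ as translation by some $u_\gamma\in V_\gamma$. The relation $P$ restricts to a subgroup of each $V_\gamma\times V_{\gamma\cat o}$. So a family $(u_\gamma)$ comes from an automorphism, necessarily unique, if and only if
\begin{equation}\label{auto}
u_\gamma=0_\gamma\text{ for all dead }\gamma,\quad\text{and}\quad P(u_\gamma,u_{\gamma\cat o})\text{ for all }\gamma,o.
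\end{equation}
This automorphism is its own inverse. It carries $\sA_n^0$ to $\sA_n^1$ if $|u_{\seq{}}|$ is odd, and it preserves both expansions otherwise.

Suppose that $|u_{\seq{}}|$ is odd, so that $u_{\seq{}}$ is nonempty. If $(o,\sigma)\in u_\gamma$, then $\sigma\in\partial u_{\gamma\cat o}$, so $u_{\gamma\cat o}$ contains a pair $(o',\sigma\cat j)$. Iterating, we compute a path through $S$. Conversely, given a path $z$, let $u_{t\res k}=\{(t(k),z\res k)\}$ for all $k$, and let $u_\gamma=0_\gamma$ for dead $\gamma$. This family satisfies \eqref{auto}, and $|u_{\seq{}}|=1$. This proves (2).

\emph{Computable copies.} Suppose that $f$ is an isomorphism from $\sA$ to the appropriate reduct of $\sM_e$.

We first show that $t(e)=\infty$. Otherwise, some round $r$ is begun but never completed, and every member of $F_{e,r}$ is dead. For $\gamma\in F_{e,r-1}$, the counter $m_\gamma$ increases at most once after round $r-1$ is completed. So, for the final value of $m_\gamma$, the element $x_\gamma$ has one of the labels $m_\gamma$ and $m_\gamma+1$, and hence $x_\gamma=f(0_\gamma)$. But then the elements $f(0_\gamma)$ for $\gamma\in F_{e,r}$ eventually allow round $r$ to be completed, a contradiction.

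Thus $x_\gamma$ is defined whenever $\gamma(e)=\infty$. If such a $\gamma$ is dead, then $x_\gamma=f(0_\gamma)$, since some round is completed after $m_\gamma$ has settled. Define elements $y_\gamma$ in $\sM_e$'s copy of $V_\gamma$ as follows.
\begin{itemize}
\item If $\gamma$ is dead, then $y_\gamma$ is the element with the label $m_\gamma+1$, namely $f(0_\gamma)$.
\item If $\gamma$ is live and $|\gamma|>e$, then $y_\gamma=x_\gamma$.
\item For $\gamma=t\res k$ with $k=e,e-1,\dots,0$ in turn, $y_\gamma$ is the unique element such that $P(y_\gamma,y_{\gamma\cat o})$ for all $o$.
\end{itemize}
In the last case, only one child of $\gamma$ is live, so this element exists: it is the image under $f$ of $\{t(k)\}\times\partial f^{-1}(y_{t\res(k+1)})$.

We have $P(y_\gamma,y_{\gamma\cat o})$ for all $\gamma$ and $o$. In the first case this is because $\gamma\cat o$ is also dead, in the second because $y_{\gamma\cat o}=x_{\gamma\cat o}$, and in the third by definition. So the family $(f^{-1}(y_\gamma))$ satisfies \eqref{auto}. Composing the corresponding automorphism with $f$ gives an isomorphism $h$ with $h(0_\gamma)=y_\gamma$ for all $\gamma$. This $h$ can be computed from $(y_\gamma)$ using the relations $E_g$ and $L_\ell$, and $(y_\gamma)$ can be computed from a fixed arithmetical oracle, uniformly in $n$ and $e$.

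If $\sM_e$ is a copy of $\sA_n^0$ or $\sA_n^1$, then we can read off $n$, and $h$ is an isomorphism onto $\sM_e$ from one of these two structures. We determine which one by examining $h(0_{\seq{}})$. Finally, $e$ is in the index set of $K$ if and only if $\sM_e$ is total and this procedure produces such an isomorphism for some $n$, which is an arithmetical condition. This proves (3).
\end{proof}

\section{Degrees that can speak on only one subject}\label{SecClass}

Suppose that $E(K)$ is $\Sigma^1_1$-complete. Then reticent highness for $K$ implies reticent highness in general \cite[Theorem 2.3]{CFT25}. Question 3.16 of \cite{CFT25} asks whether the same holds for loquacious highness. It fails in a strong way.

\begin{thm}\label{question}
There is a class $K$, closed under isomorphism, with an arithmetical index set and a $\Sigma^1_1$-complete isomorphism problem, and there is a degree that is loquaciously high for isomorphism for $K$ but is not even high for isomorphism.
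\end{thm}

We replace each tree by one whose paths may retract their guesses a limited number of times. A \emph{state} for a tree $T$ is a pair $(\sigma,r)$ with $\sigma\in T$ and $r\in\omega^{|\sigma|+1}$. Write $(\sigma',r')\prec(\sigma,r)$ if there is a $j\le\min(|\sigma|,|\sigma'|)$ such that
\[
\sigma'\res j=\sigma\res j,\qquad r'\res j=r\res j,\qquad r'(j)<r(j).
\]
Let $\widehat T$ be the tree of finite $\prec$-descending sequences of states.

\begin{lem}\label{hat}
$\widehat T$ is ill founded if and only if $T$ is.
\end{lem}

\begin{proof}
If $z$ is a path through $T$, then the states $(z\res s,0^s\cat1)$ descend. Conversely, consider an infinite descending sequence. If from some point on every move has witness at least $j$, then from that point on $\sigma\res j$ is constant and $r(j)$ is nonincreasing, so only finitely many moves have witness $j$. By induction, the witnesses tend to infinity, and the first coordinates converge to a path through $T$.
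\end{proof}

The next result extends \cite[Proposition 3.5]{CFT25}, from which we borrow the use of $\Pi^1_1$-selection.

\begin{prop}\label{weak}
There is a $D$ that enumerates $\sO$, uniformly computes a path through each ill-founded $\widehat T_n$, and is not high for paths.
\end{prop}

\begin{proof}
Let $(\psi_e)$ be the standard list of the partial functions with $\Pi^1_1$ graphs. The functions $g$ such that $g(e)\ne\psi_e(e)$ whenever $\psi_e(e)$ is defined form a nonempty $\Sigma^1_1$ class. We will ensure that $D$ computes no member of it.

Our $D$ will be an infinite sequence of \emph{messages}. A message is either an element of $\sO$ or a pair consisting of a number $n$ and a state for $T_n$. We consider only strings of messages in which the states attached to each $n$ form a $\prec$-descending sequence.

For strings $\tau\subseteq\tau'$, call $\tau'$ a \emph{$k$-continuation} of $\tau$ if every new state $(\sigma',r')$ attached to any $n$ satisfies
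\[
\sigma'\supseteq\sigma,\qquad r'\res|\sigma|=r\res|\sigma|,\qquad r'(j)\ge k\ \text{ for }|\sigma|\le j\le|\sigma'|.
\]
Here $(\sigma,r)$ is the last state attached to $n$ in $\tau$; if there is none, we take $\sigma=\seq{}$, and $r$ plays no role. The set of $k$-continuations of $\tau$ is $\Pi^1_1$. If $k'\ge k$, then a $k'$-continuation of a $k$-continuation of $\tau$ is a $k$-continuation of $\tau$.

Call $\tau$ \emph{$k$-ready} if for each $n$ occurring in $\tau$ with $T_n$ ill founded, the last state $(\sigma,r)$ attached to $n$ has $r(|\sigma|)>k$, and $\sigma$ extends to a path through $T_n$.

\begin{claim}\label{repair}
Let $\tau$ be $k$-ready, and let $\tau'$ be a $(k+1)$-continuation of $\tau$. There is a $(k+1)$-ready $k$-continuation of $\tau$ that extends $\tau'$ and attaches a further state to every $n$ occurring in $\tau'$ with $T_n$ ill founded.
\end{claim}

\begin{proof}
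For each such $n$, take $(\sigma,r)$ as in the definition of continuation, and choose $i$ so that $\sigma\cat i$ extends to a path through $T_n$. The last state $(\sigma',r')$ attached to $n$ in $\tau'$ has $\sigma'\supseteq\sigma$, $r'\res|\sigma|=r\res|\sigma|$, and $r'(|\sigma|)>k$. We may therefore attach the state $(\sigma\cat i,\ (r\res|\sigma|)\cat\seq{k,k+2})$ to $n$.
\end{proof}

We define strings $\tau_s$ and a nondecreasing sequence $(k_s)$ such that $\tau_s$ is $(k_s+1)$-ready and $\tau_{s+1}$ is a $k_{s+1}$-continuation of $\tau_s$. Begin with the empty string and $k_0=0$. At stage $s$, use $\Pi^1_1$-selection to choose $e$ so that $\psi_e$ uniformizes
\[
\{(x,y):\Phi_s^{\tau'}(x)\conv=y\text{ for some $(k_s+1)$-continuation $\tau'$ of }\tau_s\}.
\]
If $\psi_e(e)$ is defined, let $k_{s+1}=k_s$, and choose such a $\tau'$ with $\Phi_s^{\tau'}(e)=\psi_e(e)$. Otherwise, let $k_{s+1}=k_s+1$ and $\tau'=\tau_s$. In either case, $\tau_s$ is $k_{s+1}$-ready, and $\tau'$ is a $(k_{s+1}+1)$-continuation of it. Append the message $s$ to $\tau'$ if $s\in\sO$. If no state is yet attached to $s$, attach $(\seq{},\seq{k_{s+1}+1})$. Then apply Claim \ref{repair} with $k=k_{s+1}$ to obtain $\tau_{s+1}$.

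Let $D=\bigcup_s\tau_s$. Then $D$ enumerates $\sO$, and it attaches an infinite descending sequence of states to each $n$ with $T_n$ ill founded. In the first case of stage $s$, we have $\Phi_s^D(e)=\psi_e(e)$. In the second, every later string is a $(k_s+1)$-continuation of $\tau_s$, so $\Phi_s^D(e)$ diverges. By Proposition \ref{known}(2), $D$ is not high for paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{question}]
Apply Theorem \ref{transfer} with $S_n=\widehat T_n$. By Lemma \ref{hat}, $\sA_n^0\cong\sA_n^1$ if and only if $T_n$ is ill founded. As the index set of $K$ is arithmetical, $E(K)$ is $\Sigma^1_1$-complete. Let $D$ be as in Proposition \ref{weak}, so that $D$ is not high for isomorphism. Since $D$ enumerates $\sO$, it enumerates every $\Pi^1_1$ set and computes every arithmetical set.

Given $(i,j)$, use $D$ to test whether both are in the index set of $K$. If so, compute the isomorphisms $h_i:\sA_n^\varepsilon\to\sM_i$ and $h_j:\sA_m^\delta\to\sM_j$ of Theorem \ref{transfer}(3). If the test fails or $n\ne m$, output the zero function. If $n=m$ and $\varepsilon=\delta$, output $h_j\circ h_i^{-1}$.

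In the remaining case, let $\alpha_n$ be the partial function that Theorem \ref{transfer}(2) produces from $\emptyset''$ and $D$'s attempt at a path through $\widehat T_n$. On each input, try to evaluate $h_j\circ\alpha_n\circ h_i^{-1}$, but output $0$ if $D$ first enumerates the fact that $T_n$ is well founded. The output is always total, and it is an isomorphism if $T_n$ is ill founded. In that case $\alpha_n$ is its own inverse, so the outputs for $(i,j)$ and $(j,i)$ are mutually inverse.
\end{proof}

Conjecture 3.15 of \cite{CFT25} goes in the other direction. It predicts that $E(K)$ must be $\Sigma^1_1$-complete whenever loquacious highness for $K$ implies uniform highness for isomorphism. Lemma \ref{steps} leads to a counterexample.

\begin{thm}
There is a class $K$, closed under isomorphism and with an arithmetical index set, such that $E(K)$ is not $\Sigma^1_1$-complete, yet every degree uniformly (in particular, loquaciously) high for isomorphism for $K$ is uniformly high for isomorphism.
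\end{thm}

\begin{proof}
Let $S_0$ be a computable tree whose paths project onto the rankings along $\sH$. For $b\in\omega$, let $S_{b+1}$ be the tree of finite descending sequences in $\sH$ below $b$. Let $K$ be given by Theorem \ref{transfer}.

A degree uniformly high for isomorphism for $K$ uniformly computes paths through the ill-founded $S_n$. So it computes a ranking. It also computes a partial function $\pi$ as in Lemma \ref{steps}: let $\pi(b)$ be the first entry of its path through $S_{b+1}$. Hence it is uniformly high for paths, and so for isomorphism.

By Theorem \ref{transfer}, there is an arithmetical function $f$ such that $(i,j)\in E(K)$ if and only if $f(i,j)\in N$. Namely, if part (3) of that theorem identifies $\sM_i$ and $\sM_j$ with $\sA_{b+1}^0$ and $\sA_{b+1}^1$ in some order, let $f(i,j)=b$. In every other case we know arithmetically whether $(i,j)\in E(K)$, and we output a fixed element of $N$ or of $I$ accordingly.

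Let $P_0$ and $P_1$ be disjoint $\Pi^1_1$ sets that no hyperarithmetic set separates, such as $P_i=\{e:\psi_e(e)=i\}$. If $E(K)$ were $\Sigma^1_1$-complete, there would be arithmetical functions $f_0$ and $f_1$ with $x\in P_i$ if and only if $f_i(x)\in I$. Then the arithmetical set $\{x:f_0(x)<_{\sH}f_1(x)\}$ would contain $P_0$ and be disjoint from $P_1$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CFT23} W. Calvert, J. N. Y. Franklin, and D. Turetsky, \emph{Structural highness notions}, J. Symb. Log. \textbf{88} (2023); arXiv:2109.07619.

\bibitem{CFT25} W. Calvert, J. N. Y. Franklin, and D. Turetsky, \emph{Failure modes for structural highness notions}, arXiv:2503.13727 (2025).

\bibitem{CJS} P. A. Cholak, C. G. Jockusch, and T. A. Slaman, \emph{On the strength of Ramsey's theorem for pairs}, J. Symb. Log. \textbf{66} (2001), 1--55.

\bibitem{FRT} J. N. Y. Franklin, D. Rossegger, and D. Turetsky, \emph{Structural vs.\ computational complexity}, arXiv:2606.15196 (2026).

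\bibitem{Harrison} J. Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. \textbf{131} (1968), 526--543.

\bibitem{KM} J. F. Knight and J. Millar, \emph{Computable structures of rank $\omega_1^{CK}$}, J. Math. Log. \textbf{10} (2010); arXiv:math/0508507.

\bibitem{Sacks} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{Tur} D. Turetsky, \emph{Coding in the automorphism group of a computably categorical structure}, J. Math. Log. \textbf{20} (2020); arXiv:1905.07850.

\end{thebibliography}

\end{document}
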